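\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Aff}{\mathop{\rm Aff}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\St}{\mathop{\rm St}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theoremA}{Theorem \ref{thm:rigidity}}
\newtheorem*{theoremB}{Theorem \ref{thm:degrees}}
\newtheorem*{theoremC}{Theorem \ref{thm:replicating}}
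\newtheorem*{theoremD}{Theorem \ref{thm:solvable}}

\title{Rigidity of Affine Actions on Rooted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Savchuk and Sidki proved that the affine automorphisms of a regular rooted tree form the normalizer of the group of translations. We show that in prime degree every level-transitive self-similar group of affine automorphisms, apart from some solvable groups of finite exponent, has an affine normalizer, and that every conjugacy between two such groups is affine. We determine exactly the degrees in which normalizers are always affine for finitely generated groups, for self-replicating groups, and for the full affine group. We also prove a converse. A self-replicating group that is primitive on the first level and has a nontrivial abelian normal subgroup is affine over a canonical elementary abelian group or $p$-adic lattice. In prime degree every solvable level-transitive self-similar group is affine below some level.
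\end{abstract}

\section*{Introduction}

Let $X=\Z_d$ be the ring of residues modulo $d\geq2$, and let $X^*$ be the rooted tree of finite words over $X$. Its boundary $X^\infty$ is the module $\Z_d^\infty$ of infinite row vectors. If $A$ is an upper triangular matrix with units on the diagonal, then $\bx\mapsto\bb+\bx A$ defines an automorphism of the tree. These \emph{affine automorphisms} form a group $\Aff(X^*)$. We write $T$ for its subgroup of translations, which is denoted $\Aff_I(X^*)$ in~\cite{SS}. For $d=2$ it is the group of all spherically homogeneous automorphisms.

Affine maps generate the standard action of the lamplighter group~\cite{GNS} and the bireversible actions of lamplighter groups of rank two found in~\cite{SS,AS}. Over other rings they are the source of the automata of Skipper and Steinberg~\cite{SkSt} and of Caprace and Vast~\cite{CV}. Savchuk and Sidki~\cite{SS} proved that the normalizer of $T$ in $\Aut(X^*)$ is $\Aff(X^*)$. In other words, the affine structure on the boundary can be recovered from $T$. Our main theorem says that in prime degree it can be recovered from almost any self-similar group of affine maps.

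\begin{theoremA}
Let $d$ be prime and let $G\leq\Aff(X^*)$ be level-transitive and self-similar. Then the closure of $G$ contains $T$. Suppose that $h\in\Aut(X^*)$ conjugates $G$ to a self-similar subgroup of $\Aff(X^*)$, for instance that $h$ normalizes $G$. If $G$ is finitely generated, or self-replicating, or non-solvable, or of infinite exponent, then $h$ is affine. In all cases the states of $h$ on some level, depending only on $G$, are affine.
\end{theoremA}

For prime $d$ the theorem of Savchuk and Sidki corresponds to $G=T$, and we use it as the last step of the proof. The new statement covers every infinite group generated by a finite automaton with affine states. The exceptional case does occur (Example~\ref{ex:degenerate}). For composite $d$ the answer depends on the arithmetic of $d$. Here $\varphi$ is Euler's function.

\begin{theoremB}
The normalizer of $G$ in $\Aut(X^*)$ is contained in $\Aff(X^*)$
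\begin{itemize}
\item[(a)] for all finitely generated level-transitive self-similar $G\leq\Aff(X^*)$ if and only if $d$ is squarefree;
\item[(b)] for all self-replicating $G\leq\Aff(X^*)$ if and only if $\gcd(d,\varphi(d))=1$;
\item[(c)] for $G=\Aff(X^*)$ if and only if $4\nmid d$.
\end{itemize}
\end{theoremB}

It is natural to ask whether one has to assume that $G$ is affine to begin with. A \emph{translation subgroup} of a closed group of tree automorphisms is a closed level-transitive abelian normal subgroup $M$. It identifies the boundary with $M$, and the normalizer of $M$ then acts by affine maps of $M$. The next theorem is an analogue for trees of the classical description of finite primitive groups with an abelian normal subgroup. We write $\widehat\Z_p$ for the $p$-adic integers.

\begin{theoremC}
Let $G\leq\Aut(X^*)$ be self-replicating and primitive on $X$. If $G$ has a nontrivial abelian normal subgroup, then its closure has exactly one translation subgroup $M$, so the normalizer of $G$ acts by affine maps of $M$. For some prime $p$, either $M$ has exponent $p$ or $M\cong\widehat\Z_p^{\,e}$.
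\end{theoremC}

For solvable groups self-replication can be dropped, at the cost of passing to a deeper level.

\begin{theoremD}
Let $d=p$ be prime and let $G\leq\Aut(X^*)$ be solvable, level-transitive and self-similar. Then, after a conjugation, all states of elements of $G$ on some level are affine maps of one group $M$, which has exponent $p$ or is isomorphic to $\widehat\Z_p^{\,e}$.
\end{theoremD}

The common generalization of the last two theorems, in which $G$ is only self-similar and has a nontrivial abelian normal subgroup, is false even on the binary tree (Example~\ref{ex:sparse}).

The closest earlier results concern particular groups. For $d=2$ the group $\Aff(X^*)$ acts on level $n\geq3$ as a Sylow $2$-subgroup of $\mathrm{AGL}_n(2)$. Aragona, Civino, Gavioli and Scoppola~\cite{ACGS} showed that this finite group has index $2$ in its normalizer in $\Sym(2^n)$, and the case $d=2$ of Theorem~\ref{thm:degrees}(c) can also be derived from their work. Self-similar actions of $\Z_2\wr\Z$ on the binary tree were studied in~\cite{SS}, and those of $\Z_p\wr\Z$ on the $p$-ary tree by Dantas and Sidki~\cite{DS}. The two types of $M$ above already appear in the description of abelian self-similar groups by Brunner and Sidki~\cite{BS}. Rocha and Sidki~\cite{RS} treated solvable groups that contain the adding machine. We borrow two tools: the change of coordinates in a self-similar action~\cite{Nek}, and the encoding of a regular abelian group of affine maps by a commutative product, due to Caranti, Dalla Volta and Sala~\cite{CDS}.

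Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:levels} contains the main technical results, which concern the levels at which the orbits of a normal subgroup branch. The four theorems are proved in Sections~\ref{sec:affine}--\ref{sec:solvable}, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

Groups act on the right, $\N$ contains $0$, and letters, rows and columns are indexed by $\N$. The \emph{state} $g|_v$ of $g\in\Aut(X^*)$ at a vertex $v$ is defined by $(vw)^g=v^gw^{g|_v}$. Thus $(gh)|_v=g|_v\,h|_{v^g}$. The stabilizers $\St(n)$ of the levels $X^n$ define the profinite topology on $\Aut(X^*)$. For a subgroup $G$ we write $\overline G$ for the closure, and we put
\[G(n)=G\cap\St(n),\qquad \partial G=\{g|_0 : g\in G,\ 0^g=0\}.\]
The operation $\partial$ commutes with closure. It preserves inclusions, normality of inclusions, commutativity and level-transitivity.

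\begin{definition}
A group $G\leq\Aut(X^*)$ is \emph{self-similar}, or \emph{state-closed}, if it contains all states of its elements. It is \emph{self-replicating} if, in addition, it is transitive on $X$ and $\partial G=G$.
\end{definition}

Self-replicating groups are level-transitive. Suppose that $d=p$ is prime, $G$ is closed and level-transitive, and $S$ is a Sylow pro-$p$ subgroup of $G$. Since the stabilizer of $0^k$ has index $p^k$ in $G$, the group $S$ is level-transitive and $\partial^kS$ is a Sylow subgroup of $\partial^kG$.

Let $\pi_{A,\bb}$ be the affine automorphism $\bx\mapsto\bb+\bx A$. The \emph{shift} $\sigma$ deletes the first entry of a vector, and the first row and column of a matrix. We use two results of~\cite{SS}. If $\ba$ is the first row of $A$, then
\begin{equation}
\label{eqn:state}
\pi_{A,\bb}|_x=\pi_{\sigma(A),\,\sigma(\bb)+x\sigma(\ba)}\qquad(x\in X).
\end{equation}
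Moreover, the normalizer of $T$ in $\Aut(X^*)$ is $\Aff(X^*)$.

Put $\xi=0^\infty$. A closed level-transitive abelian group $M$ acts regularly on $X^\infty$, so it is its own centralizer in $\Aut(X^*)$. Identify $m\in M$ with $\xi^m$. Then every element normalizing $M$ acts as an automorphism of $M$ followed by a translation, and we call it \emph{$M$-affine}. If $M$ is the only translation subgroup of $\overline G$, then the whole normalizer of $G$ is $M$-affine.

We need three standard facts about finite groups. If a primitive group $P\leq\Sym(X)$ has a nontrivial abelian normal subgroup $V$, then $d$ is a power of a prime $p$, the group $V$ is regular and elementary abelian, it is the only nontrivial normal $p$-subgroup of $P$, and a point stabilizer acts on it faithfully and irreducibly. The Fitting subgroup of a finite solvable group contains its centralizer. A $p$-group of derived length $j\geq1$ has order at least $p^{2^{j-1}}$.

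The following lemma is the usual change of basis in a self-similar action~\cite{Nek}.

\begin{lemma}
\label{lem:coordinates}
Let $G$ be self-similar, let $c\in G$, and let $r_x\in G$ satisfy $0^{r_x}=x$ for $x\in X$. Define $h\in\Aut(X^*)$ recursively by $(xw)^h=(0\,w^{hc})^{r_x}$, and put $\tilde g=hgh^{-1}$. Then $\tilde G$ is self-similar. So is $\tilde K$ for every $K\leq G$ that contains all $r_x$ and satisfies $c(\partial K)c^{-1}\leq K$. If the $r_x$ form a subgroup, then the $\tilde r_x$ change only the first letter.
\end{lemma}

\begin{proof}
Let $y=x^g$ and $f=c\,(r_xgr_y^{-1})|_0\,c^{-1}$. Then $(xw)^{hg}=(0\,w^{hfc})^{r_y}=(y\,w^{\tilde f})^h$. Hence $\tilde g|_x=\tilde f$, which gives all three claims.
\end{proof}

\begin{lemma}
\label{lem:standard}
Let $d=p$ be prime and let $G$ be self-similar. Let $N$ be an infinite abelian normal subgroup with $\partial N\leq N$, and suppose that some $a\in N$ of order $p$ acts nontrivially on $X$. Then $G$ is conjugate to a self-similar subgroup of $\Aff(X^*)$ in which $N$ becomes a dense subgroup of $T$.
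\end{lemma}

\begin{proof}
After renaming the nonzero letters, $a$ acts on $X$ as $x\mapsto x+1$. Apply Lemma~\ref{lem:coordinates} with $c=1$, taking the powers of $a$ as the $r_x$. Every element of $\tilde N$ commutes with $\tilde a$. So it acts on the first letter by a translation, and its states on the first level coincide. These states lie in $\tilde N$, and induction gives $\tilde N\leq T$. Now $\tilde N$ is an infinite shift-invariant subspace. Every position is therefore the first nonzero position of one of its vectors, so $\tilde N$ is dense in $T$. Thus $\tilde G$ normalizes $T$.
\end{proof}

\section{Branching levels of normal subgroups}
\label{sec:levels}

Call $G\leq\Aut(X^*)$ \emph{admissible} if it is level-transitive, $\partial G\leq G$, and every $\partial^nG$ is primitive on $X$. Level-transitive self-similar groups of prime degree are admissible, and so are self-replicating groups that are primitive on $X$. If $G$ is admissible, then so are $\overline G$ and $\partial G$.

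For $\eta\in X^\infty$ let $|\eta|$ be the number of initial zeros of $\eta$. The set of \emph{branching levels} of a group $N$ is
\[\nu(N)=\{|\eta| : \eta\in\xi^N,\ \eta\neq\xi\}.\]
Thus $n\in\nu(N)$ if and only if $\partial^nN$ moves the letter $0$, and $\nu(\partial N)=\{n\in\N: n+1\in\nu(N)\}$.

Let $N$ be normal in an admissible group. By primitivity, the stabilizer in $N$ of any vertex of level $n$ is transitive on its children if $n\in\nu(N)$, and fixes them otherwise. So the orbits of $N$ on $X^n$ have size $d^{|\nu(N)\cap[0,n)|}$. We will use the following consequences repeatedly.
\begin{itemize}
\item $N$ is trivial, finite, or level-transitive if and only if $\nu(N)$ is, respectively, empty, finite, or equal to $\N$.
\item If $\partial N\leq N$, then $\nu(N)$ is an initial segment of $\N$. If $\partial N\geq N$, then $\nu(N)+1\subset\nu(N)$.
\item If $N\neq1$ is abelian, then $d$ is a power of a prime $p$ and $\overline N$ is a pro-$p$ group. Indeed, $N(n)/N(n+1)$ embeds in a direct power of the group induced on $X$ by $\partial^nN$.
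\end{itemize}

\begin{definition}
Let $s(G)$ be the least $s\geq1$ for which some $g\in G(1)$ satisfies $g|_0\in\St(s)$ and $g\notin\St(s+1)$. Put $s(G)=\infty$ if there is no such $s$. The \emph{gap sequence} of an admissible group $G$ is $s_k=s(\partial^kG)$, $k\in\N$.
\end{definition}

By minimality, an element $g$ as in the definition with $s=s(G)$ lies in $\St(s)$. The gap sequence depends only on $\overline G$, and it is nondecreasing because the groups $\partial^kG$ decrease. So it is bounded, or it is finite and unbounded, or it is eventually equal to $\infty$.

\begin{lemma}
\label{lem:gap}
Let $G$ be admissible with bounded gap sequence, and let $s=\max s_k$. Then $\nu(N)+s\subset\nu(N)$ for every normal subgroup $N$ of $G$.
\end{lemma}

\begin{proof}
Let $n\in\nu(N)$, and choose $j\geq n$ with $s_j=s$. The group $\partial^jG\leq\partial^nG$ contains an element $g\in\St(s)$ with $g|_0\in\St(s)$ and $g|_y\notin\St(s)$ for some letter $y$. Choose $a\in\partial^nN$ with $0^a=y$. The commutator $c=aga^{-1}g^{-1}$ lies in $\partial^nN\cap\St(s)$, and
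\[c|_0=a|_0\;g|_y\;(a|_0)^{-1}(g|_0)^{-1}\notin\St(s).\]
So $c\notin\St(s+1)$. Hence $s\in\nu(\partial^nN)$, that is, $n+s\in\nu(N)$.
\end{proof}

In the situation of this lemma, let $\rho(N)$ be the image of $\nu(N)$ in $\Z_s$. Then $\nu(N)$ is cofinite in $\N$ if and only if $\rho(N)=\Z_s$. Also, every nontrivial normal subgroup is infinite.

\begin{proposition}
\label{prop:bounded}
A closed admissible group $G$ with bounded gap sequence has at most one translation subgroup.
\end{proposition}

\begin{proof}
Let $M$ and $M'$ be translation subgroups. Let $\mathcal U$ be the family of nontrivial closed subgroups of $M$ that are normal in $G$.

For $U\in\mathcal U$ the orbit $B=\xi^U$ is a block for the action of $G$ on $X^\infty$. The set $0B=\{0\eta:\eta\in B\}$ is a block as well. Indeed, if $g\in G$ maps a point of $0B$ into $0B$, then $g$ fixes $0$, and $g|_0\in G$ maps a point of $B$ into $B$, so it preserves $B$. Let $U^+$ be the setwise stabilizer of $0B$ in $M$. It is normalized by $M$ and by the stabilizer of $\xi$ in $G$, and hence by $G$. Since $\xi^{U^+}=0B$, we have $U^+\in\mathcal U$ and $\nu(U^+)=\nu(U)+1$.

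Choose $U_0\in\mathcal U$ with $|\rho(U_0)|$ minimal, and put $U_{i+1}=U_i^+$. We have $U_i\cap M'\neq1$, since otherwise $U_i$ would centralize $M'$ and so lie in $M'$. By minimality,
\[\rho(U_i\cap M')=\rho(U_i)=\rho(U_0)+i.\]
It follows that $C=M\cap M'$ satisfies $\rho(C)=\Z_s$. So the number of orbits of $C$ on $X^n$ is bounded in $n$. As $C$ is closed, it has finitely many orbits on $X^\infty$. Hence it has finite index in the regular groups $M$ and $M'$.

The group $C$ is central in $MM'$ and contains $[M,M']$. Therefore commutation is a biadditive map $M/C\times M'/C\to C$, and $[M,M']$ is finite. Being normal in $G$, it is trivial. So $M'$ centralizes $M$, and $M'=M$.
\end{proof}

For the other two types of gap sequence we first consider pro-$p$ groups.

\begin{lemma}
\label{lem:jumps}
Let $d=p$ be prime and let $S$ be a closed admissible pro-$p$ group with gap sequence $(s_k)$. Put $S_k=\partial^kS$, and let $H_k$ be the stabilizer of $\xi$ in $S_k$.
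\begin{itemize}
\item[(a)] If $n\leq s_k$, then every element of $S_k$ that fixes a vertex of level $n$ lies in $\St(n)$. In particular, if $s_k=\infty$, then $S_k$ is regular on $X^\infty$.
\end{itemize}
Suppose further that $(s_k)$ is finite and unbounded. Then:
\begin{itemize}
\item[(b)] The group $S_\infty=\bigcap_kS_k$ is regular on $X^\infty$.
\item[(c)] If $|\eta|=i<\infty$, then the minimum over $g\in H_j$ of the length of the longest common prefix of $\eta$ and $\eta^g$ is $i+s_{i+j}$.
\item[(d)] For every $n\in\N$ there is $j\geq1$ such that $n+s_{n+j}<s_j+s_{s_j}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on $n$, for all $k$ at once. The case $n=1$ holds because a transitive $p$-group of degree $p$ is regular. Let $n\geq2$. By level-transitivity it suffices to consider $g\in S_k$ fixing $0^n$. Then $g\in\St(1)$, and $g|_0\in S_{k+1}$ fixes $0^{n-1}$. By induction $g|_0\in\St(n-1)$. Since $n-1<s_k$, we get $g\in\St(n)$.

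(b) By compactness $S_\infty$ is transitive on $X^\infty$. By (a), its elements that fix a vertex fix the whole level of that vertex.

(c) The states at $0^i$ of the elements of $H_j$ form the group $H_{i+j}$. So we may assume $i=0$. Put $s=s_j$. By (a), $H_j\leq\St(s)$. It remains to show that $H_j$ fixes no vertex of level $s+1$ that begins with a nonzero letter.

Let $\Gamma$ be the group induced by $S_j$ on $X^{s+1}$, let $\Gamma_0$ be the stabilizer of the letter $0$, and let $B$ be the stabilizer of $0^{s+1}$. If $g\in S_j$ fixes $0^{s+1}$, then the element $m\in S_\infty$ with $\xi^m=\xi^g$ lies in $\St(s+1)$, and $gm^{-1}\in H_j$. So $B$ is the image of $H_j$. By the definition of $s_j$ we have $B\neq1$, so $B$ is not normal in the transitive group $\Gamma$. By (a) for $S_{j+1}$, it is the kernel of the action of $\Gamma_0$ on $0X^s$. Since $\Gamma_0$ has index $p$, it is the normalizer of $B$. The fixed points of a point stabilizer form one orbit of its normalizer. Hence the fixed points of $B$ are exactly the vertices in $0X^s$.

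(d) Suppose that no such $j$ exists. Then $s_{j+n}-s_j\geq s_{s_j}-n\to\infty$ as $j\to\infty$, and so $s_j/j\to\infty$. For large $j$ we thus have $s_j>j+n$. This gives $s_j+s_{s_j}>n+s_{j+n}$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:unbounded}
Let $d=p$ be prime and let $S$ be a closed admissible pro-$p$ group whose gap sequence is finite and unbounded. Then
\begin{itemize}
\item[(a)] every translation subgroup of $S$ is equal to $S_\infty$;
\item[(b)] $S$ is not solvable.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N\neq1$ be an abelian normal subgroup of $S$. The orbit $O=\xi^N$ is a nonzero quotient group of $N$. We write it additively, with zero $\xi$. The group $H=H_0$ acts on $O$ by automorphisms, and $|u-u'|$ is the length of the longest common prefix of $u$ and $u'$. Put $O_n=\{u\in O:|u|\geq n\}$.

Given a nonzero $z\in O$, choose $j$ as in Lemma~\ref{lem:jumps}(d) for $n=|z|$, and put $a=s_j$ and $b=a+s_a$. By Lemma~\ref{lem:jumps}(c) there is $g\in H_j\leq H_1$ with $|z(g-1)|=n+s_{n+j}$. The same lemma gives
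\begin{equation}
\label{eqn:deep}
O(g-1)\subset O_a,\qquad O_a(h-1)\subset O_b\ \text{ for all }h\in H,\qquad z(g-1)\notin O_b.
\end{equation}

(a) Take for $N$ a translation subgroup $M$, so that $O=X^\infty$. The group $\partial M\leq S$ is abelian and regular, and it is normalized by $H_1$. For $y\in O$ let $m_y\in\partial M$ send $\xi$ to $y$. It acts as $x\mapsto x\lambda_y+y$ with $\lambda_y\in H$. Following~\cite{CDS}, put
\[\beta(x,y)=x(\lambda_y-1)=x^{m_y}-x-y.\]
Since $m_x$ and $m_y$ commute, $\beta$ is symmetric, and hence biadditive. For $g\in H_1$ we have $g^{-1}m_yg=m_{yg}$, so $\beta(xg,yg)=\beta(x,y)g$.

Suppose that $z=\beta(x,y)\neq0$, and choose $g,a,b$ as in~\eqref{eqn:deep}. Then
\[z(g-1)=\beta\bigl(x(g-1),y\bigr)+\beta\bigl(y(g-1),xg\bigr)\in O_a(\lambda_y-1)+O_a(\lambda_{xg}-1)\subset O_b,\]
a contradiction. So $\beta=0$, which means that $\partial M=M$. Therefore $M=\partial^kM\leq S_k$ for all $k$. Since $S_\infty$ is regular, $M=S_\infty$.

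(b) If $S$ is solvable, then a subgroup $N$ as above exists. We reach a contradiction by showing, by induction on $r$, that the $r$-th derived subgroup $H^{(r)}$ moves every nonzero $x\in O$. For $r=0$ this follows from~\eqref{eqn:deep}. For $r\geq1$, the inductive hypothesis lets us choose successively $h_{r-1},\ldots,h_0$, with $h_i\in H^{(i)}$, such that
\[z=x(h_{r-1}-1)\cdots(h_0-1)\neq0.\]
Choose $g,a,b$ as in~\eqref{eqn:deep}. Let $D$ be the normal subgroup of all $c\in H$ with $O(c-1)\subset O_a$. For $c\in D$ let $\delta_c\colon O\to O_a/O_b$ be induced by $c-1$. Since $H$ acts trivially on $O_a/O_b$, we have $\delta_{cc'}=\delta_c+\delta_{c'}$ and $\delta_{hch^{-1}}(u)=\delta_c(uh)$ for $h\in H$. Put $c_0=g$ and $c_{i+1}=h_ic_ih_i^{-1}c_i^{-1}$. Then $c_i\in D\cap H^{(i)}$ and $\delta_{c_{i+1}}(u)=\delta_{c_i}(u(h_i-1))$. Hence $\delta_{c_r}(x)=\delta_g(z)\neq0$, so $c_r$ moves $x$.
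\end{proof}

\section{Normalizers of affine groups}
\label{sec:affine}

Let $d=p$ be prime and let $G\leq\Aff(X^*)$ be self-similar. The elements of $\overline G$ whose matrix is unitriangular form a closed self-similar normal pro-$p$ subgroup $S$. The quotient $\overline G/S$ is abelian of exponent dividing $p-1$, so $S$ is the only Sylow pro-$p$ subgroup of $\overline G$. Let $\Lambda(G)$ be the group of matrices of the elements of $S$. By~\eqref{eqn:state}, $\sigma(\Lambda(G))\subset\Lambda(G)$.

\begin{definition}
The group $G$ is \emph{degenerate} if $\sigma^k(\Lambda(G))=1$ for some $k$.
\end{definition}

In that case $S(k)$ embeds in a direct power of $T$. So \emph{a degenerate group is solvable and of finite exponent}. In particular, it is finite if it is finitely generated.

We state the next lemma for squarefree $d$, for use in Section~\ref{sec:composite}. In this case the Chinese remainder theorem decomposes $\Aff(X^*)$ as the direct product of its reductions modulo the primes $p\mid d$. Correspondingly, $T=\prod_pT_p$.

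\begin{lemma}
\label{lem:dense}
Let $d$ be squarefree, let $p\mid d$ be prime, and let $G\leq\Aff(X^*)$ be closed and self-similar. If the reduction of $G$ modulo $p$ is not degenerate, then $T_p\leq G$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group of unitriangular matrices of the reduction. Regard $V=G\cap T_p$ as a closed subspace of $\Z_p^\infty$. It is invariant under $\sigma$ and under $\Lambda$.

Since $\Lambda\neq1$, some $\pi_{A,\bb}\in G$ has an entry $a_{ij}\not\equiv0\pmod p$ with $i<j$. Let $x$ be the letter $d/p$. By~\eqref{eqn:state}, the states of $\pi_{A,\bb}$ at $0^{i+1}$ and at $0^ix$ differ by a nonzero translation in $T_p$. So $V\neq0$.

The numbers $|\bv|$, for nonzero $\bv\in V$, form an initial segment of $\N$. If this segment is $\N$, then $V=T_p$. Otherwise choose a nonzero $\bv\in V$ with $k=|\bv|$ maximal. For $A\in\Lambda$ we have $\bv A-\bv\in V$ and $|\bv A-\bv|>k$, so $\bv A=\bv$. The same holds for $\sigma^i(A)\in\Lambda$, which means that $A$ fixes the vector $0^i\bv$. These vectors, for $i\in\N$, span a dense subspace of $0^k\Z_p^\infty$. Hence $\sigma^k(\Lambda)=1$, contrary to the assumption.
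\end{proof}

\begin{theorem}
\label{thm:rigidity}
Let $d=p$ be prime and let $G\leq\Aff(X^*)$ be level-transitive and self-similar. Let $h\in\Aut(X^*)$ be such that $h^{-1}Gh$ is a self-similar subgroup of $\Aff(X^*)$.
\begin{itemize}
\item[(a)] The closure $\overline G$ contains $T$.
\item[(b)] If $G$ is not degenerate, or is self-replicating, then $T$ is the only translation subgroup of $\overline G$, and $h$ is affine. This applies in particular if $G$ is finitely generated, non-solvable, or of infinite exponent.
\item[(c)] If $\sigma^k(\Lambda(G))=1$, then all states of $h$ on level $k$ are affine.
\end{itemize}
\end{theorem}

\begin{proof}
(a) If $G$ is not degenerate, apply Lemma~\ref{lem:dense}. If $\sigma^k(\Lambda(G))=1$, then $\partial^kS$ is a closed level-transitive subgroup of $T$. So $T=\partial^kS\leq S$.

(b) By (a), $\partial^kS=T\rtimes\sigma^k(\Lambda(G))$ for all $k$. Every translation subgroup of $\overline G$ is a pro-$p$ group, so it is a translation subgroup of $S$.

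If $G$ is not degenerate, then no $\partial^kS$ is regular. By Lemma~\ref{lem:jumps}(a) the gap sequence of $S$ is finite. Propositions~\ref{prop:bounded} and~\ref{prop:unbounded} now show that $T$ is the only translation subgroup. If $G$ is degenerate and self-replicating, then for large $k$ the group $T=\partial^kS$ is a Sylow subgroup of $\partial^k\overline G=\overline G$. So $S=T$, and uniqueness is clear.

By (a), $T$ is a translation subgroup of $h^{-1}\overline Gh$. So $hTh^{-1}$ is one of $\overline G$, and therefore $h$ normalizes $T$. Thus $h$ is affine.

(c) Let $v\in X^k$. The states at $v$ of the elements of $S$ that fix $v$ form the group $T$. The automorphism $h|_v$ conjugates this group to the analogous group for $h^{-1}Sh$ and $v^h$. By (a), the Sylow subgroup $h^{-1}Sh$ of $h^{-1}\overline Gh$ contains $T$, so the latter group of states contains $T$ as well. Being regular, it equals $T$. Hence $h|_v$ is affine.
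\end{proof}

\begin{corollary}
Let $d=p$ be prime.
\begin{itemize}
\item[(a)] Every infinite group generated by a finite automaton with affine states is level-transitive, and its normalizer in $\Aut(X^*)$ is affine.
\item[(b)] Identify $X^\infty$ with $\Z_p[[t]]$. The normalizer in $\Aut(X^*)$ of the group of all maps $x\mapsto b+fx$, with $f$ a unit, consists of the maps $x(t)\mapsto b(t)+f(t)\,x(tg(t))$, with $f$ and $g$ units.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Such a group is not degenerate. Apply Lemma~\ref{lem:dense} and Theorem~\ref{thm:rigidity}.

(b) The group is self-replicating, so its normalizer is affine. A matrix $A$ that normalizes the multiplications by units normalizes their linear span, which is the ring of all multiplications. It thus induces an automorphism $t\mapsto tg(t)$ of $\Z_p[[t]]$. Then $A$ sends $x(t)$ to $f(t)x(tg(t))$, where $f$ is the image of $1$. The converse is immediate.
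\end{proof}

Degenerate groups have to be excluded in Theorem~\ref{thm:rigidity}(b), and the level in part (c) is unbounded.

\begin{example}
\label{ex:degenerate}
Let $d$ and $k$ be arbitrary. Let $\Lambda$ consist of the unitriangular matrices whose off-diagonal entries $a_{ij}$ vanish unless $i\leq k+1$ and $j-i\geq k+2$. This is an abelian group closed under $\sigma$, so $G=T\rtimes\Lambda$ is level-transitive and self-similar. Let $h$ add $x_kx_{k+1}$ to $x_{2k+3}$ and leave the other letters unchanged. Then $h$ commutes with $\Lambda$. It conjugates $\pi_{I,\bb}$ to the product of a translation and the element of $\Lambda$ that adds $b_{k+1}x_k+b_kx_{k+1}$ to $x_{2k+3}$. As $h$ has finite order, it normalizes $G$. Its states on level $k$ are not affine.
\end{example}

\section{Composite degrees}
\label{sec:composite}

\begin{theorem}
\label{thm:degrees}
The normalizer of $G$ in $\Aut(X^*)$ is contained in $\Aff(X^*)$
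\begin{itemize}
\item[(a)] for all finitely generated level-transitive self-similar $G\leq\Aff(X^*)$ if and only if $d$ is squarefree;
\item[(b)] for all self-replicating $G\leq\Aff(X^*)$ if and only if $\gcd(d,\varphi(d))=1$;
\item[(c)] for $G=\Aff(X^*)$ if and only if $4\nmid d$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Write $d$ as a product of pairwise coprime factors. Reduction modulo a factor preserves self-similarity, level-transitivity and self-replication, and it sends translation subgroups to translation subgroups. Suppose that $T\leq\overline G$, and that each reduction of $\overline G$ has only one translation subgroup. Then every translation subgroup of $\overline G$ lies in $T$, and so equals $T$. Hence the normalizer of $G$ is affine. We check these two conditions in each case.

(a) The reduction modulo each prime $p\mid d$ is infinite and finitely generated, so it is not degenerate. Apply Lemma~\ref{lem:dense} and Theorem~\ref{thm:rigidity}(b).

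(b) Here $d$ is squarefree, and $p\nmid q-1$ for all primes $p,q\mid d$. So a Sylow pro-$p$ subgroup of $\overline G$ has trivial reduction modulo every $q\neq p$. Modulo $p$ it maps onto a Sylow subgroup, which contains all translations by Theorem~\ref{thm:rigidity}(a). Hence $T_p\leq\overline G$ for all $p\mid d$. Uniqueness in the reductions follows from Theorem~\ref{thm:rigidity}(b).

(c) We have $d=m$ or $d=2m$ with $m$ odd. Theorem~\ref{thm:rigidity}(b) applies modulo $2$. Modulo $m$, a translation subgroup contains, for each $\bb$, some element $\pi_{A,\bb}$. It therefore contains the commutator $\pi_{I,-2\bb}$ of this element with $\pi_{-I,0}$. So it contains all translations, and hence consists of them.

\emph{Necessity.} Suppose first that $p^2\mid d$, and put $\eps=d/p$. Then $\eps\neq0$ and $\eps^2=0$ in $\Z_d$. The map
\[h\colon\bx\mapsto(1+\eps x_0)\,\bx\]
is a tree automorphism of order $p$. It is not affine, since the letter with index $1$ in the image is $x_1+\eps x_0x_1$. It commutes with $\pi_{A,0}$ whenever $a_{00}\equiv1\pmod p$, and $h^{-1}\pi_{I,\bb}h$ is the affine map
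\begin{equation}
\label{eqn:conj}
\bx\mapsto(1+\eps b_0)\,\bx+\eps x_0\bb+(1+\eps b_0)\,\bb.
\end{equation}
Thus $h$ normalizes the self-replicating group of all $\pi_{A,\bb}$ whose diagonal entries are $1$ modulo $p$. For $p=2$ this group is $\Aff(X^*)$. This proves necessity in (c), and in (b) when $d$ is not squarefree.

For (a), identify $X^\infty$ with $\Z_d[[t]]$. Put $u=1+t$ and $R=\Z_d[u,u^{-1}]$. The maps
\[\bx\mapsto(1+\eps c)u^n\bx+\eps x_0r+b\qquad(c\in\Z_d,\ n\in\Z,\ r,b\in R)\]
form a group $G$, generated by the four maps sending $\bx$ to $u\bx$, $\bx+1$, $(1+\eps)\bx$ and $\bx+\eps x_0$. The ring $R$ is dense, and it is closed under $\sigma$ because $t=u-1$. So $G$ is level-transitive and self-similar. By~\eqref{eqn:conj}, $h$ normalizes $G$.

It remains to treat (b) for squarefree $d=pqm$, where $p$ and $q$ are primes with $p\mid q-1$. Write $X=\Z_p\times\Z_q\times\Z_m$, and let $\omega\in\Z_q^\times$ have order $p$. The affine maps
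\[(x,y,z)\mapsto(x+i,\ \omega^iy+j,\ z+l)\]
form a transitive group $\Gamma\leq\Sym(X)$. The group $\Gamma^\N$, acting letter by letter, is affine and self-replicating. The permutation $(x,y,z)\mapsto(x,y+\omega^x,z)$ commutes with $\Gamma$. It is not affine, as it does not respect the decomposition of $X$. Applied to the first letter, it gives a non-affine automorphism that centralizes $\Gamma^\N$.
\end{proof}

\section{Self-replicating groups with abelian normal subgroups}
\label{sec:replicating}

We first identify the groups that will occur as translation subgroups. For abelian $M$ and prime $d$ the dichotomy below goes back to~\cite{BS}. It is also closely related to the classification of simple contraction groups by Gl\"ockner and Willis~\cite{GW}. We give a direct proof.

\begin{lemma}
\label{lem:type}
Let $M$ be a closed normal pro-$p$ subgroup of an admissible group $G$. Suppose that $\partial M=M$ and that $M$ induces a regular group on every level. Then $M$ is abelian, and either it has exponent $p$ or $M\cong\widehat\Z_p^{\,e}$ for some $e\geq1$.
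\end{lemma}

\begin{proof}
The map $m\mapsto m|_0$ is an isomorphism $M(1)\to M$ that takes $M(n+1)$ onto $M(n)$. Let $N\leq M$ be a nontrivial closed subgroup that is normal in $G$ and satisfies $\partial N\geq N$. Then $\nu(N)=[n,\infty)$ for some $n$. So $N\leq M(n)$, and the two groups have the same orbits on each level. Hence $N=M(n)$.

If $M$ is not abelian, this applies to its closed derived subgroup, with $n\geq1$. By the isomorphism above, the $j$-th closed derived subgroup is then $M(jn)$. So the $p$-group $M/M(jn)$ has derived length $j$ and order $d^{jn}$, which is impossible for large $j$.

Thus $M$ is abelian. If the subgroup of elements of order dividing $p$ is nontrivial, then it equals some $M(n)\cong M$, and $M$ has exponent $p$. Otherwise $M$ is torsion-free, and the subgroup of $p$-th powers equals some $M(n)$. It is therefore open, so $M$ is a finitely generated torsion-free abelian pro-$p$ group.
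\end{proof}

\begin{theorem}
\label{thm:replicating}
Let $G\leq\Aut(X^*)$ be self-replicating and primitive on $X$, and suppose that $G$ has a nontrivial abelian normal subgroup. Then $d$ is a power of a prime $p$, and $\overline G$ has exactly one translation subgroup $M$. In particular, the normalizer of $G$ is $M$-affine. The group $G\cap M$ is dense in $M$, and either $M$ has exponent $p$ or $M\cong\widehat\Z_p^{\,e}$. If $d=p$ and $M$ has exponent $p$, then $G$ is conjugate to a self-similar subgroup of $\Aff(X^*)$.
\end{theorem}

\begin{proof}
The group $G$ is admissible, so $d$ is a power of a prime $p$. The gap sequence is constant, say equal to $s$. The operation $\partial$ takes normal subgroups of $G$ to normal subgroups of $G$.

\medskip\noindent\textbf{Case I.} $s<\infty$.
Among the nontrivial abelian normal subgroups of $G$, choose $U$ with $|\rho(U)|$ minimal and $B$ with $|\rho(B)|$ maximal. Each $\partial^iU$ is a nontrivial abelian normal subgroup with $\rho(\partial^iU)=\rho(U)-i$.

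Suppose that $\rho(B)\neq\Z_s$. Choose $i$ with $\rho(\partial^iU)\not\subset\rho(B)$. Then $|\rho(B\cap\partial^iU)|<|\rho(U)|$, so $B\cap\partial^iU=1$. Hence $B\cdot\partial^iU$ is abelian and normal, which contradicts the choice of $B$.

So $\nu(B)$ is cofinite, and $\partial^nB\leq G$ is level-transitive for large $n$. Its closure $M$ is a translation subgroup of $\overline G$, and it is the only one by Proposition~\ref{prop:bounded}. In particular $\partial M=M$, and Lemma~\ref{lem:type} applies.

\medskip\noindent\textbf{Case II.} $s=\infty$.
Let $P$ be the group induced by $G$ on $X$, and let $P_0$ be the stabilizer of $0$ in $P$. By hypothesis and self-replication, $P$ has a nontrivial abelian normal subgroup $V$. Let $R$ be the largest normal subgroup of $G$ that induces a $p$-group on every level. It contains every abelian normal subgroup, so $R\neq1$. Moreover $\partial R\leq R$. Hence $\nu(R)$ is a nonempty initial segment, and $\partial^nR$ induces $V$ on $X$ for $n\in\nu(R)$.

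As $s=\infty$, the map $f\colon G(1)\to G$, $g\mapsto g|_0$, satisfies $f^{-1}(G(n))=G(n+1)$ for all $n$. In particular it is injective. Since $V$ is regular, induction on $n$ shows that the stabilizer of $0^n$ in $R$ is $R(n)$. So for $n\in\nu(R)$ the action on the children of $0^n$ identifies $R(n)/R(n+1)$ with $V$. The stabilizer of $0^n$ in $G$ induces $P$ on these children. Therefore $R(n)/R(n+1)$ is a chief factor of $G$ of order $d$, on which $G$ induces at least $|P_0|$ automorphisms.

We claim that $R$ is infinite. The image $K$ of $f$ is normal in $G$. Its index is at most $|P_0|$, because $G(1)$ has index $|P_0|$ in the stabilizer of $0$, and $\partial G=G$. The group $f^{-1}(R\cap K)$ is normal in $G(1)$ and induces a $p$-group on every level. The same is true of its conjugates in $G$, and hence of their product. So it lies in $R$, and $f$ maps $R(1)$ isomorphically onto $R\cap K$.

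If $R$ were finite, it would follow that $|R:R\cap K|=|R:R(1)|=d$. By the Jordan--H\"older theorem, $R/(R\cap K)$ would be $G$-isomorphic to one of the factors $R(n)/R(n+1)$. But it would be centralized by $RK$, whose index is $|G:K|/d<|P_0|$. This contradiction proves the claim.

So $\nu(R)=\N$, and $R$ induces a regular group on every level. Put $M=\overline R$. The closed subgroup $\partial M\leq M$ is level-transitive, so $\partial M=M$. By Lemma~\ref{lem:type}, applied in $\overline G$, the group $M$ is a translation subgroup of the required type. The same argument for $\overline G$ shows that its largest normal pro-$p$ subgroup is regular. That subgroup contains every translation subgroup, so $M$ is unique.

\medskip
In both cases $G\cap M$ is dense in $M$, and $\partial(G\cap M)\leq G\cap M$. The last assertion follows from Lemma~\ref{lem:standard} with $N=G\cap M$.
\end{proof}

Primitivity cannot be omitted. For $|Y|\geq2$ the self-replicating group $T\times\Aut(Y^*)$ on $(X\times Y)^*$ has the abelian normal subgroup $T$. It has no translation subgroup, because $\Aut(Y^*)$ has no nontrivial abelian normal subgroup. Uniqueness also fails without primitivity, as the examples in Section~\ref{sec:composite} show.

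\section{Solvable state-closed groups}
\label{sec:solvable}

\begin{theorem}
\label{thm:solvable}
Let $d=p$ be prime and let $G\leq\Aut(X^*)$ be solvable, level-transitive and self-similar. Then for some $k$ the group $\partial^k\overline G$ has exactly one translation subgroup $M$, and either $M$ has exponent $p$ or $M\cong\widehat\Z_p^{\,e}$. After a conjugation, all states on level $k$ of all elements of $G$ are $M$-affine.
\end{theorem}

\begin{proof}
The second assertion follows from the first. Indeed, for $v\in X^k$ choose $r_v\in G$ that maps $0^k$ to $v$, and define $h$ by $(vw)^h=(0^kw)^{r_v}$. Then for $g\in G$ the states of $hgh^{-1}$ on level $k$ lie in $\partial^kG$.

For the first assertion we may assume that $G$ is closed. We may also replace $G$ by a conjugate, since this replaces each $G_k=\partial^kG$ by a conjugate. Let $S$ be a Sylow pro-$p$ subgroup of $G$. Apply Lemma~\ref{lem:coordinates} with $r_x\in S$ and with $c\in G$ such that $c(\partial S)c^{-1}\leq S$. We may thus assume that both $G$ and $S$ are self-similar. The group $S_k=\partial^kS$ is a Sylow subgroup of $G_k$, so it contains every abelian normal subgroup of $G_k$. By Proposition~\ref{prop:unbounded}(b) there are two possibilities for the gap sequence $(s_k)$ of $S$.

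\medskip\noindent\textbf{Case I.} $s_k=\infty$ for some $k$.
By Lemma~\ref{lem:jumps}(a), $M=S_k$ induces a regular group on every level, and so $\partial M=M$. By Lemma~\ref{lem:type}, applied in $M$ itself, $M$ is abelian of the required type. Let $\Gamma$ be the group induced by $G_k$ on a level. The orbits of a normal subgroup of $\Gamma$ have $p$-power size, so the Fitting subgroup of $\Gamma$ is a $p$-group. It is centralized by the abelian Sylow subgroup induced by $M$, and is therefore equal to it. Hence $M$ is normal in $G_k$. It contains every other translation subgroup, so it is unique.

\medskip\noindent\textbf{Case II.} The sequence $(s_k)$ is bounded, with maximum $s$.
The derived lengths of the decreasing groups $G_k$ are eventually constant, say equal to $\ell$ for $k\geq k_0$. For these $k$ the group $N_k=G_k^{(\ell-1)}$ is a nontrivial abelian normal subgroup of $G_k$. As $G_{k+1}$ is both a subgroup of $G_k$ and equal to $\partial G_k$, we have
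\[N_{k+1}\leq N_k\cap\partial N_k.\]
Hence $N_{k+s}\leq\partial^iN_k$ for $0\leq i\leq s$. So any $n\in\nu(N_{k+s})$ gives $n,n+1,\ldots,n+s\in\nu(N_k)$. By Lemma~\ref{lem:gap} for $S_k$, the set $\nu(N_k)$ is cofinite for every $k\geq k_0$.

Fix such a $k$. For large $m$ the group $\partial^mN_{k+1}$ is level-transitive. It lies in both of the abelian groups $\partial^mN_k$ and $\partial^{m+1}N_k$, so all three have the same closure $M$. Thus $M$ is a translation subgroup of $G_{k+m}$ with $\partial M=M$. It is unique by Proposition~\ref{prop:bounded} for $S_{k+m}$, and it has the required type by Lemma~\ref{lem:type}.
\end{proof}

For lamplighter groups no passage to a deeper level is needed. The following statement extends the theorem of Savchuk and Sidki on actions of $\Z_2\wr\Z$. It applies to every wreath product $B\wr Q$ in which $B\neq1$ is finite abelian and $Q\neq1$ is torsion-free.

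\begin{proposition}
Let $d=p$ be prime and let $G$ be self-similar and transitive on $X$. Suppose that the elements of finite order in $G$ form an infinite abelian subgroup $N$. Then $G$ is conjugate to a self-similar subgroup of $\Aff(X^*)$ in which $N$ becomes a dense subgroup of $T$.
\end{proposition}

\begin{proof}
Clearly $N$ is normal and $\partial N\leq N$. Take $a\in N$ of prime order, and a vertex $v$ such that $a$ fixes $v$ and moves one of its children. Then $a|_v\in N$ has prime order and acts nontrivially on $X$. Since $N$ induces on $X$ an abelian normal subgroup of a transitive group, this order is $p$. Apply Lemma~\ref{lem:standard}.
\end{proof}

In general the level $k$ in Theorem~\ref{thm:solvable} is unbounded.

\begin{example}
Let $\tau=(1,\ldots,1,\tau)(0,1,\ldots,p-1)$ be the adding machine. Put $W_0=\langle\tau\rangle$ and $W_{k+1}=W_k\wr\Z_p$. These groups are solvable, level-transitive and self-similar, and $\partial W_{k+1}=W_k$. Suppose that $g\in\overline W_1$ acts nontrivially on $X$. Its commutator with $(\tau,1,\ldots,1)$ has both $\tau$ and $\tau^{-1}$ among its states on the first level, so it does not commute with $g$. Hence $\overline W_1$ has no translation subgroup, and neither has $\partial^j\overline W_k$ for $j<k$.
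\end{example}

Finally, solvability in Theorem~\ref{thm:solvable} cannot be weakened to the hypothesis of Theorem~\ref{thm:replicating}.

\begin{example}
\label{ex:sparse}
Let $d=2$. We construct a closed level-transitive self-similar group $G$ that has a nontrivial abelian normal subgroup, and such that no $\partial^kG$ has a translation subgroup.

Put $J_0=\{0\}$. Given $J_r$, choose $a>\max J_r$, put $b=2a+1$ and $n=2b+1$, and let
\[J_{r+1}=J_r\cup(J_r+n-a)\cup(J_r+n-b).\]
The union $J=\bigcup_rJ_r$ satisfies $J\cap[0,b]=J_r$, so it has arbitrarily long gaps. Write $\bx=(y,z)$, where $z$ consists of the letters indexed by $J$. Let $K$ be the closed group of tree automorphisms of the form
\[(y,z)\mapsto\bigl(\psi(y),\ zL(y)+c(y)\bigr),\qquad L(y)\text{ linear}.\]
The maps $(y,z)\mapsto(y,z+c(y))$ form an abelian normal subgroup $N$ of $K$. Let $G$ consist of the automorphisms all of whose states lie in $K$. It is a closed self-similar group containing $T$, and $\nu(N\cap G)=J$. By Lemma~\ref{lem:gap} its gap sequence is not bounded.

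For $a,b,n$ as above, let $g$ add $x_ax_b$ to $x_n$. Its states on a level $i\leq a$ add $x_{a-i}x_{b-i}$ to $x_{n-i}$. They lie in $K$, because $b-i\notin J$, and $a-i\in J$ implies $n-i\in J$. Its nontrivial states on a level $a<i\leq b$ add $x_{b-i}$ to $x_{n-i}$. They lie in $K$, because $b-i\in J$ implies $n-i\in J$. All deeper states are translations. So $g\in G$.

For $k\leq a$ the element $g|_{0^k}\in\partial^kG$ is not affine, and $a$ can be arbitrarily large. Hence every $\partial^kG$ contains $T$ and fails to normalize it. In particular it is not regular, so the gap sequence is finite by Lemma~\ref{lem:jumps}(a). By Proposition~\ref{prop:unbounded}(a), a translation subgroup of $\partial^kG$ would equal $\bigcap_j\partial^jG$. This regular group contains $T$, so it equals $T$, which is not normal in $\partial^kG$.
\end{example}

\section{Open questions}
\label{sec:open}

The construction in Example~\ref{ex:sparse} uses infinitely many unrelated automorphisms. We do not know whether the same phenomenon occurs for finitely generated groups.

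\begin{question}
Let $G$ be a level-transitive group generated by a finite automaton over an alphabet of prime size. If $G$ has a nontrivial abelian normal subgroup, must some $\partial^k\overline G$ have a translation subgroup?
\end{question}

Theorems~\ref{thm:replicating} and~\ref{thm:solvable} provide affine coordinates, but the proofs do not show that the change of coordinates is finite state.

\begin{question}
If the group in one of these theorems is generated by a finite automaton and $M$ has exponent $p$, can $M$ be conjugated to a group of spherically homogeneous automorphisms by a finite-state automorphism?
\end{question}

\end{document}
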